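\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs}
\usepackage[hmargin=2.5cm,vmargin=3.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Exa}[Def]{Example}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\dfn}{\mathrel{\dot{=}}}
\newcommand{\st}{\ ; \ }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cinfty}{\mathscr{C}^\infty}
\newcommand{\gev}{\mathscr{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\gr}[1]{\mathfrak{#1}}
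\newcommand{\vv}[1]{\mathrm{#1}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title[Undecidability for left-invariant systems]{Global solvability and cohomology of left-invariant differential systems on compact Lie groups are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every polynomial $P$ we attach a left-invariant CR structure on a compact Lie group whose cohomology, in a prescribed bidegree, is a sum over the integral zeros of $P$. It follows that no algorithm decides whether the cohomology of a left-invariant involutive structure in a given bidegree is left-invariant, whether it is finite dimensional, or whether the associated differential operator has a closed range. This is so even for a polynomial one-parameter family of structures with algebraic coefficients on a fixed group. We also find structures with algebraic coefficients that are globally solvable in the Gevrey class of order $s$ exactly when $s$ is below a prescribed rational number, and others that are solvable in every Gevrey class but not in the smooth one.
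\end{abstract}

\maketitle

\section{Introduction}

On a torus, the global behavior of an operator with constant coefficients is a matter of arithmetic. Its kernel is spanned by the exponentials attached to the integral zeros of its symbol, and its range is closed when the other values of the symbol on the lattice are not too small; this circle of ideas goes back to Greenfield and Wallach~\cite{greenfield72, gw72}. For systems of vector fields the symbol is linear, and the arithmetic is mild. The integral zeros form a subgroup, and if the coefficients are algebraic numbers then Liouville's inequality makes the small divisors harmless.

There is much evidence that left-invariant systems of vector fields behave just as well on any compact Lie group. Chevalley and Eilenberg~\cite{ce48} computed de Rham cohomology by means of left-invariant forms, and Pittie~\cite{pittie88} treated Dolbeault cohomology. Classes of elliptic structures were studied by Jahnke~\cite{jahnke19} and by Drei and Jahnke~\cite{dj26}. For CR structures that are Levi-flat~\cite{jj23} or of hypersurface type~\cite{jjnw26}, the cohomology has been computed under a linear Diophantine condition. For real structures, solvability in the first degree implies solvability in all degrees~\cite{afjr26}.

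Arbitrary structures were considered by Ara\'ujo~\cite{araujo19}, who characterized closedness of the range by an infinite list of inequalities, one for each eigenvalue of the Laplacian. He deduced that a closed range in the smooth setting implies a closed range in every Gevrey setting, which is a global counterpart of a theorem of Caetano and Cordaro~\cite{cc11}. He also asked for which structures, a bidegree being given, all cohomology classes are left-invariant~\cite[Section~8.2]{araujo19}. The works above suggest looking for answers that can be read off from the Lie algebra. Our purpose is to prove that, in general, no effective answer exists.

Let us fix the terminology. Let $G$ be a compact, connected Lie group with Lie algebra $\gr{g}$. A \emph{left-invariant involutive structure} on $G$ is the bundle $\VV \subset \C TG$ spanned by a complex subalgebra $\gr{v} \subset \C\gr{g}$. It is a \emph{CR structure} if $\gr{v} \cap \bar{\gr{v}} = 0$. For a $\gr{v}$-module $V$ we let $C(\gr{v}; V)$ be the complex formed by the spaces $C^j(\gr{v}; V) \dfn \wedge^j \gr{v}^* \otimes V$ and the differential
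\begin{align*}
  (\dd c)(\xi_0, \ldots, \xi_j) \dfn \sum_a (-1)^a \xi_a\, c(\ldots, \hat{\xi}_a, \ldots) + \sum_{a < b} (-1)^{a + b} c([\xi_a, \xi_b], \ldots, \hat{\xi}_a, \ldots, \hat{\xi}_b, \ldots).
\end{align*}
For $V = \cinfty(G)$ this is the usual complex
\begin{align}
  \dd': \cinfty(G; \Lambda^{0,j}) \longrightarrow \cinfty(G; \Lambda^{0,j+1}) \label{eq:dprime}
\end{align}
associated with $\VV$~\cite[Section~8.3]{araujo19}, whose cohomology is denoted by $H^{0,j}_\VV(G; \cinfty(G))$. A class is \emph{left-invariant} if it comes from $C(\gr{v}; \C)$, that is, if it has a representative with constant coefficients. We say that $\dd'$ \emph{has a closed range in degree $j$} if~\eqref{eq:dprime} does. This is what global solvability means here. One may replace $\cinfty(G)$ by the Gevrey space $\gev^s(G)$, $s \geq 1$. All of our groups will be products of special unitary groups, and we say that $\VV$ has \emph{algebraic coefficients} if $\gr{v}$ is spanned by matrices whose entries are algebraic numbers.

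Although $\dd'$ is of first order, it turns out to contain constant coefficient operators of every order. Our basic result (Theorem~\ref{thm:cohomology}) says the following.
\begin{quote}
  For every polynomial $P$ in $r$ variables and every $q \geq r + 4$ there is an explicit left-invariant CR structure on a group $G = \SU(M) \times \SU(3)^r$ such that
  \begin{align*}
    \dim H^{0,q}_\VV(G; \cinfty(G)) = M \sum_{\kappa \in \Z^r,\ P(\kappa) = 0} \ \prod_{i = 1}^r \frac{\kappa_i(\kappa_i - 1)}{2},
  \end{align*}
  and no non-zero class in this space is left-invariant.
\end{quote}
A second construction (Theorem~\ref{thm:range}) expresses closedness of the range of $\dd'$, in the smooth and Gevrey settings, by the growth of the integral zeros of $P$. Together with the negative solution of Hilbert's tenth problem, these give:
\begin{quote}
  Fix $q \geq 16$. No algorithm decides, for left-invariant CR structures with algebraic coefficients, whether all classes of bidegree $(0,q)$ are left-invariant, whether they form a finite dimensional space, or whether $\dd'$ has a closed range in degree $q$.
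\end{quote}
The second construction also shows that the implication from smooth to Gevrey solvability has no converse for algebraic coefficients, in contrast with the case of tori. These applications are stated in full in Section~\ref{sec:app}.

The idea of writing a Diophantine equation into the spectrum of a differential operator is old; see e.g.~Denef and Lipshitz~\cite{dl84}. It is immediate for operators of high order. The difficulty here is that we may only choose a Lie subalgebra, and must then accept all representations of $G$ at once. We proceed in two steps. On $\SU(3)$ a two-step differential produces a matrix pencil that depends on the highest weight (Section~\ref{sec:pencil}). This is a special case of the operators of Bernstein, Gelfand and Gelfand~\cite{bgg75}, but we compute it directly. A large factor $\SU(M)$ then supplies the coefficients of $P$, and moves the unwanted representations away from degree $q$ (Sections~\ref{sec:structures} and~\ref{sec:cohomology}). The main tool is Kostant's theorem~\cite{kostant61}. Failure of solvability will come from the exponentially large inverse of a non-normal matrix, as it does in Rossi's CR structure on the $3$-sphere~\cite{burns79}.

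Our results have two limitations. We do not know whether undecidability persists in the lowest degrees. Also, the examples are global, and do not settle the conjecture of Malaspina and Nicola~\cite{mn14} that relates Gevrey and smooth \emph{local} solvability.

\section{A class of families of complexes} \label{sec:families}

Let $G$ be a product of special unitary groups. Thus $\C\gr{g}$ consists of tuples of traceless matrices, and conjugation in $\C\gr{g}$ is $\xi \mapsto -\xi^*$. We write $\widehat{G}$ for the set of classes of irreducible unitary representations of $G$. Fix a bi-invariant metric. Its Laplacian acts on the matrix elements of $V \in \widehat{G}$ by a scalar $\lambda_V \geq 0$, and we set
\begin{align*}
  R_V \dfn 2 + \sqrt{\lambda_V}.
\end{align*}
This number is comparable to one plus the length of the highest weight of $V$, and each $\xi \in \C\gr{g}$ acts on $V$ with norm $O(R_V)$. The letter $K$ will denote constants that do not depend on $V$ and may change from line to line.

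For a linear map $F$ between finite dimensional Hilbert spaces, let $\gamma(F)$ be the least $\gamma \geq 0$ such that every $f$ in the range of $F$ has a preimage of norm at most $\gamma \|f\|$. If $F \neq 0$, this is the reciprocal of its smallest non-zero singular value. For a complex $C$ we put $\gamma_j(C) \dfn \gamma(\dd|_{C^j})$. We make $C(\gr{v}; V)$ into a complex of Hilbert spaces by declaring some basis of $\gr{v}$ to be orthonormal. Another choice changes $\gamma_j$ by a factor bounded independently of $V$.

By the Peter-Weyl Theorem, the restriction of $\dd'$ to the matrix elements of $V$ is an orthogonal sum of $\dim V$ copies of $C(\gr{v}; V)$. Hence~\cite[Proposition~2.7 and Theorems~6.4, 6.7, 7.2]{araujo19} take the following form.

\begin{Prop} \label{prop:criterion} Let $\gr{v} \subset \C\gr{g}$ be a subalgebra.
  \begin{enumerate}
  \item The operator $\dd'$ has a closed range in degree $j$ in the smooth setting if and only if there is a $K$ such that $\gamma_j(C(\gr{v}; V)) \leq R_V^K$ for all $V \in \widehat{G}$.
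  \item It has a closed range in degree $j$ in $\gev^s$ if and only if $\gamma_j(C(\gr{v}; V)) = O(\exp(\epsilon R_V^{1/s}))$ for every $\epsilon > 0$.
  \item If it has a closed range in degree $j - 1$ in the smooth setting then, both sides being possibly infinite,
    \begin{align*}
      \dim H^{0,j}_\VV(G; \cinfty(G)) = \sum_{V \in \widehat{G}} \dim V \cdot \dim H^j(\gr{v}; V).
    \end{align*}
  \end{enumerate}
\end{Prop}

These criteria ignore powers of $R_V$, so we shall do homological algebra up to such powers.

\begin{Def} A family of linear maps indexed by $V \in \widehat{G}$ is \emph{tame} if their norms are at most $R_V^K$. Two families $C, C'$ of complexes of finite dimensional Hilbert spaces are \emph{equivalent}, written $C \sim C'$, if there are tame chain maps $f: C \to C'$ and $g: C' \to C$ such that $gf$ and $fg$ are homotopic to the identity by tame homotopies.
\end{Def}

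Equivalence is transitive and is preserved by finite orthogonal sums and by tensor products. It passes to the eigenspaces of any self-adjoint operator that commutes with all the maps involved. We denote by $C[-j]$ the complex $C$ with its degrees raised by $j$.

\begin{Lem} \label{lem:equivalence} If $C \sim C'$ then they have isomorphic cohomology, and $1 + \gamma_j(C) \leq R_V^K (1 + \gamma_j(C'))$ for every $j$.
  \begin{proof} The first claim is clear. Write $1 - gf = \dd\eta + \eta\dd$, and let $a \in C^{j+1}$ be exact. Then $fa = \dd u$ for some $u$ with $\|u\| \leq \gamma_j(C') \|fa\|$, and $a = \dd(gu + \eta a)$.
  \end{proof}
\end{Lem}

Our first reduction imposes any number of integral conditions on the weights, while adding only one vector field to the structure.

\begin{Lem} \label{lem:torus} Let $\vv{T}_1, \ldots, \vv{T}_k \in \C\gr{g}$ be diagonal with integer entries, and let $\gr{u} \subset \C\gr{g}$ be a subalgebra with a basis of common eigenvectors of the $\ad \vv{T}_j$. Take a prime $\ell > k$ and set
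  \begin{align}
    \vv{T} \dfn \sum_{j = 1}^k \zeta^j \vv{T}_j, \qquad \zeta \dfn e^{2\pi i/\ell}. \label{eq:T}
  \end{align}
  Assume that $\vv{T} \notin \gr{u}$ and let $\gr{v} \dfn \C\vv{T} \oplus \gr{u}$. If $C(\gr{u}; V)_0$ denotes the common kernel of $\vv{T}_1, \ldots, \vv{T}_k$ in $C(\gr{u}; V)$, then
  \begin{align*}
    C(\gr{v}; V) \sim C(\gr{u}; V)_0 \oplus C(\gr{u}; V)_0[-1].
  \end{align*}
  \begin{proof} We take the basis of eigenvectors, together with $\vv{T}$, to be orthonormal. A cochain on $\gr{v}$ can be written as $a + \vv{T}^* \wedge b$ with $a, b \in C(\gr{u}; V)$, and
    \begin{align*}
      \dd(a + \vv{T}^* \wedge b) = \dd a + \vv{T}^* \wedge (\vv{T}a - \dd b).
    \end{align*}
    The complex is the orthogonal sum of the joint eigenspaces of the $\vv{T}_j$, whose eigenvalues are integers $n_j = O(R_V)$. The eigenspace on which all $n_j$ vanish is the right-hand side in the statement. On any other, $\vv{T}$ acts by $\chi \dfn \sum n_j \zeta^j$. This is a non-zero algebraic integer, because $\zeta, \ldots, \zeta^{\ell - 1}$ are linearly independent over $\Q$. Its conjugates are $O(R_V)$ and their product has modulus at least $1$, so $|\chi| \geq R_V^{-K}$. Hence $a + \vv{T}^* \wedge b \mapsto b/\chi$ is a tame contracting homotopy.
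  \end{proof}
\end{Lem}

Given a complex, let $\HH \dfn \ker \dd \cap \ker \dd^*$ be its space of harmonic elements, with inclusion $i$ and orthogonal projection $p$. Let $\eta$ be the operator that sends an exact element to its preimage of least norm, and vanishes on the orthogonal complement of the range of $\dd$. Then
\begin{align}
  1 - ip = \dd\eta + \eta\dd, \qquad \eta i = 0, \quad p\eta = 0, \quad \eta^2 = 0, \qquad \|\eta\| = \max_j \gamma_j. \label{eq:hodge}
\end{align}

\begin{Lem} \label{lem:perturbation} Let $C$ be a family of complexes with tame differentials, and let $C = C_{(0)} \oplus C_{(1)} \oplus C_{(2)}$ be an orthogonal decomposition into graded subspaces. Call a map \emph{raising} if it strictly increases the index in this decomposition. Assume that $\dd = \dd_0 + \dd_1$, where $\dd_0$ is a differential preserving each $C_{(a)}$ and $\dd_1$ is raising. Let $\HH, i, p, \eta$ be as in~\eqref{eq:hodge} for $\dd_0$, and assume that $\eta$ is tame.

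  If $\iota: \HH \to C$ is tame and of degree zero, $\iota - i$ is raising, and $\dd\iota = \iota\delta$ for an operator $\delta$ on $\HH$, then $C \sim (\HH, \delta)$.
  \begin{proof} Put $B \dfn \dd_1 - \dd_1 \eta \dd_1$. This equals $(1 + \dd_1\eta)^{-1}\dd_1$, since a product with three raising factors vanishes. The homological perturbation lemma~\cite{crainic04} states that $\delta' \dfn pBi$ is a differential on $\HH$, that $i' \dfn i - \eta Bi$ and $p' \dfn p - pB\eta$ are chain maps between $(\HH, \delta')$ and $(C, \dd)$, and that
    \begin{align*}
      p'i' = 1, \qquad 1 - i'p' = \dd\eta' + \eta'\dd, \qquad \text{where } \eta' \dfn \eta - \eta B \eta.
    \end{align*}
    These maps are tame, so $C \sim (\HH, \delta')$. Moreover $p'\iota$ intertwines $\delta$ with $\delta'$. It is the identity plus a tame raising map, so it has a tame inverse.
  \end{proof}
\end{Lem}

We close this section by recalling Kostant's theorem. Weights of $\SU(M)$ are vectors in $\Z^M$ modulo $(1, \ldots, 1)$, and $\rho \dfn (-1, -2, \ldots, -M)$. An \emph{inversion} of a vector $b$ is a pair of indices $a < a'$ with $b_a < b_{a'}$. Let $\gr{l} \oplus \gr{m} \subset \gr{sl}_M$ be an algebra of block upper triangular matrices, with block diagonal part $\gr{l}$ and nilradical $\gr{m}$. We take the elementary matrices $E_{ab} \in \gr{m}$ to be orthonormal. The algebra $\gr{l}$ acts on $C(\gr{m}; V)$, commuting with $\dd$ and $\dd^*$.

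\begin{Thm}[Kostant~{\cite[Theorems~5.7 and~5.14]{kostant61}}] \label{thm:kostant} Let $V$ be irreducible with highest weight $\mu$.
  \begin{enumerate}
  \item On an irreducible $\gr{l}$-submodule of $C(\gr{m}; V)$ with highest weight $\nu$, the operator $\dd\dd^* + \dd^*\dd$ is a fixed positive multiple of the integer $|\mu + \rho|^2 - |\nu + \rho|^2$.
  \item The harmonic space $\HH^j(\gr{m}; V)$ is the sum of the irreducible $\gr{l}$-modules, each taken once, whose highest weights $\nu$ are such that $\nu + \rho$ is a rearrangement of $\mu + \rho$ that decreases along each block and has exactly $j$ inversions.
  \end{enumerate}
\end{Thm}

In particular, for $C(\gr{m}; V)$ the operator $\eta$ in~\eqref{eq:hodge} is bounded independently of $V$, and $i, p, \eta$ commute with $\gr{l}$. Suppose now that a Lie algebra $\gr{a}$ acts on $\gr{m}$ and $V$ through a homomorphism $\gr{a} \to \gr{l}$, and acts on another space $V'$. Then $C(\gr{a} \ltimes \gr{m}; V \otimes V')$ is the total complex of $C(\gr{a}; C(\gr{m}; V) \otimes V')$. Applying $i, p, \eta$ to the coefficients, with the usual signs, we obtain
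\begin{align}
  C(\gr{a} \ltimes \gr{m}; V \otimes V') \sim \bigoplus_j C(\gr{a}; \HH^j(\gr{m}; V) \otimes V')[-j]. \label{eq:splitting}
\end{align}

\section{Prelude: a matrix pencil on $\SU(3)$} \label{sec:pencil}

In $\gr{sl}_3$ we consider the elements
\begin{align*}
  \vv{X} \dfn E_{12}, \quad \vv{Y} \dfn E_{23}, \quad \vv{Z} \dfn [\vv{X}, \vv{Y}] = E_{13}, \quad \vv{S} \dfn \diag(1, 0, -1), \quad \vv{S}' \dfn \diag(-1, 2, -1).
\end{align*}
The first three span the nilradical $\gr{n}$ of the algebra $\gr{b}$ spanned by all five. Let $\Z_* \dfn \Z \setminus \{0, 1\}$. For $\kappa \in \Z_*$ we define an integer $m = m(\kappa) \geq 0$ and a representation $V_\kappa$ by
\begin{align*}
  m \dfn \kappa - 2, \quad V_\kappa \dfn S^m\C^3 \quad (\kappa \geq 2); \qquad m \dfn -\kappa - 1, \quad V_\kappa \dfn (S^m\C^3)^* \quad (\kappa \leq -1).
\end{align*}
In both cases $\dim V_\kappa = \kappa(\kappa - 1)/2$. These representations are distinct, except that $V_2 = V_{-1} = \C$.

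For $\kappa \geq 2$ we view $V_\kappa$ as the space of homogeneous polynomials of degree $m$ in variables $e_1, e_2, e_3$, on which $E_{ab}$ acts as $e_a\,\partial/\partial e_b$. We normalize the invariant inner product by $\|e_2^m\| = 1$ and set
\begin{align*}
  \phi_\kappa \dfn \vv{X}^* \otimes e_2^m \in C^1(\gr{n}; V_\kappa), \qquad \psi_\kappa \dfn \vv{X}^* \wedge \vv{Z}^* \otimes e_2^m \in C^2(\gr{n}; V_\kappa).
\end{align*}
There is an automorphism $\vartheta$ of $\SU(3)$ that exchanges $\vv{X}$ and $\vv{Y}$, fixes $\vv{S}$, and changes the signs of $\vv{Z}$ and $\vv{S}'$. It exchanges $V_\kappa$ and $V_{1 - \kappa}$. For $\kappa \leq -1$ we let $\phi_\kappa, \psi_\kappa$ be the images of $\phi_{1 - \kappa}, \psi_{1 - \kappa}$ under $\vartheta$.

\begin{Lem} \label{lem:su3} Let $V$ be an irreducible representation of $\SU(3)$, and let $\vv{S}$ act on the harmonic space $\HH(\gr{n}; V)$.
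  \begin{enumerate}
  \item The eigenvalue $0$ occurs only in degrees $0$ and $1$, and the eigenvalue $-2$ does not occur.
  \item The eigenspace for $-1$ (resp.~$-3$) has an orthonormal basis formed by the $\phi_\kappa$ (resp.~$\psi_\kappa$) with $V_\kappa = V$.
  \item The element $\vv{S}'$ acts on $\phi_\kappa$ and $\psi_\kappa$ by $2\kappa - 1$.
  \end{enumerate}
  \begin{proof} Let $\nu$ be a weight of $\HH(\gr{n}; V)$. By Theorem~\ref{thm:kostant}, $\nu + \rho = (b_1, b_2, b_3)$ has distinct entries, and $b_1 - b_3 = \nu(\vv{S}) + 2$. This excludes $\nu(\vv{S}) = -2$, and leaves at most one inversion if $\nu(\vv{S}) = 0$.

    If $\nu(\vv{S}) = -1$ we may write $\nu + \rho = (1, \kappa, 0)$ with $\kappa \in \Z_*$, and there is one inversion. If $\nu(\vv{S}) = -3$ we may write $\nu + \rho = (0, \kappa, 1)$, and there are two. In either case sorting the entries gives $V = V_\kappa$, and $\nu(\vv{S}') = 2\kappa - 1$. These two weights are those of $\phi_\kappa$ and $\psi_\kappa$, respectively. By the first part of Theorem~\ref{thm:kostant}, a weight space that contains a non-zero harmonic cochain is entirely harmonic. By the second part it is then one-dimensional.
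  \end{proof}
\end{Lem}

The next computation is the source of all the non-linear conditions in this paper.

\begin{Lem} \label{lem:pencil} Let $W$ be a $\gr{b}$-module, and let $w \in W$ be annihilated by $\vv{X}^2$, by $\vv{Y}^2$, and by all products of three factors equal to $\vv{X}$ or $\vv{Y}$. For $\kappa \geq 2$ put
  \begin{align*}
    \phi'_\kappa(w) \dfn -\frac{1}{m + 1} \left( m\, \vv{X}^* \otimes e_2^{m-1}e_3 + \vv{Z}^* \otimes e_2^m \right) \otimes \vv{Y}w,
  \end{align*}
  and define $\phi'_\kappa(w)$ for $\kappa \leq -1$ by applying $\vartheta$ to this formula. Then, in $C(\gr{n}; V_\kappa \otimes W)$,
  \begin{align}
    \dd \left( \phi_\kappa \otimes w + \phi'_\kappa(w) \right) = -\frac{1}{m + 1}\, \psi_\kappa \otimes (\vv{Y}\vv{X} + \kappa\vv{Z})w. \label{eq:pencil}
  \end{align}
  If $w$ is a weight vector, $\phi'_\kappa(w)$ has the same weight as $\phi_\kappa \otimes w$.
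  \begin{proof} The last claim is read off from the formula. Let $\kappa \geq 2$ and $c \dfn \phi_\kappa \otimes w + \phi'_\kappa(w)$, so that
    \begin{align*}
      c(\vv{X}) = e_2^m \otimes w - \frac{m}{m + 1}\, e_2^{m-1}e_3 \otimes \vv{Y}w, \qquad c(\vv{Y}) = 0, \qquad c(\vv{Z}) = -\frac{1}{m + 1}\, e_2^m \otimes \vv{Y}w.
    \end{align*}
    Since $\vv{Y}^2w = 0$ we have $\vv{Y}c(\vv{X}) = -c(\vv{Z})$ and $\vv{Y}c(\vv{Z}) = 0$. Thus $\dd c$ vanishes on $(\vv{X}, \vv{Y})$ and on $(\vv{Y}, \vv{Z})$. Since $\vv{Z}\vv{Y}w = 0$,
    \begin{align*}
      \vv{X}c(\vv{Z}) &= -\frac{m}{m + 1}\, e_1e_2^{m-1} \otimes \vv{Y}w - \frac{1}{m + 1}\, e_2^m \otimes \vv{X}\vv{Y}w, \\
      \vv{Z}c(\vv{X}) &= -\frac{m}{m + 1}\, e_1e_2^{m-1} \otimes \vv{Y}w + e_2^m \otimes \vv{Z}w.
    \end{align*}
    Their difference is $\dd c(\vv{X}, \vv{Z})$, and $\vv{X}\vv{Y} + (m + 1)\vv{Z} = \vv{Y}\vv{X} + (m + 2)\vv{Z}$. This proves~\eqref{eq:pencil} for $\kappa \geq 2$. Under $\vartheta$ the last operator becomes $\vv{X}\vv{Y} - (m + 2)\vv{Z} = \vv{Y}\vv{X} - (m + 1)\vv{Z}$, which is the required one for $\kappa \leq -1$.
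  \end{proof}
\end{Lem}

\section{Structures defined by polynomials} \label{sec:structures}

From now on we fix integers $r, n \geq 1$ and $q \geq r + 4$, and a polynomial with complex coefficients
\begin{align*}
  P(\kappa) = \sum_{|\alpha| \leq n} p_\alpha \kappa^\alpha, \qquad \kappa = (\kappa_1, \ldots, \kappa_r).
\end{align*}
We let $\ZZ \dfn \{ \kappa \in \Z_*^r \st P(\kappa) = 0 \}$.

\subsection{Linearization}

We first replace $P$ by a system of pencils, treating monomials as unknowns. Let $U$ be the space of complex vectors $w = (w_\alpha)_{|\alpha| \leq n}$. Let $U'$ be the space of pairs formed by a vector indexed by $|\alpha| < n$ and a scalar. Denoting by $\varepsilon_i$ the $i$-th unit multi-index, we define $A_i, B_i: U \to U'$ by
\begin{align*}
  A_iw \dfn \Big( (-w_{\alpha + \varepsilon_i})_{|\alpha| < n},\ \sum_\alpha p_\alpha w_\alpha \Big), \qquad B_iw \dfn \big( (w_\alpha)_{|\alpha| < n},\ 0 \big),
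\end{align*}
and for $\kappa \in \Z^r$ we set
\begin{align*}
  \Theta(\kappa) \dfn (A_i + \kappa_iB_i)_{1 \leq i \leq r}: U \longrightarrow (U')^r.
\end{align*}

\begin{Lem} \label{lem:linearization} Let $R \dfn 2 + |\kappa|$. If $P(\kappa) = 0$ then $\dim \ker \Theta(\kappa) = 1$ and $\gamma(\Theta(\kappa)) \leq R^K$. Otherwise $\Theta(\kappa)$ is injective and
  \begin{align*}
    \frac{1}{\sqrt{r}\,|P(\kappa)|} \leq \gamma(\Theta(\kappa)) \leq R^K \left( 1 + \frac{1}{|P(\kappa)|} \right).
  \end{align*}
  \begin{proof} The vector $v \dfn (\kappa^\alpha)_\alpha$ satisfies $1 \leq \|v\| \leq R^K$ and $\|\Theta(\kappa)v\| = \sqrt{r}\,|P(\kappa)|$. Given $w \in U$, put $w' \dfn w - w_0v$. Then $w'_0 = 0$ and $|w'_{\alpha + \varepsilon_i} - \kappa_iw'_\alpha| \leq \|\Theta(\kappa)w\|$. Induction on $|\alpha|$ gives $\|w'\| \leq R^K\|\Theta(\kappa)w\|$. Therefore also
    \begin{align*}
      |w_0P(\kappa)| = \Big| \sum p_\alpha w_\alpha - \sum p_\alpha w'_\alpha \Big| \leq R^K\|\Theta(\kappa)w\|.
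    \end{align*}
    All the claims follow from these estimates.
  \end{proof}
\end{Lem}

Next we realize the pencils in a module over $\gr{b}^r$, the direct sum of $r$ copies of $\gr{b}$. A subscript $i$ will refer to the $i$-th copy. Let $U_i^{\vv{X}}, U_i^{\vv{Y}}$ be copies of $U$, let $U'_i$ be a copy of $U'$, and form the orthogonal sum $W \dfn W_{(0)} \oplus W_{(1)} \oplus W_{(2)}$, where
\begin{align*}
  W_{(0)} \dfn U, \qquad W_{(1)} \dfn \bigoplus_{i = 1}^r (U_i^{\vv{X}} \oplus U_i^{\vv{Y}}), \qquad W_{(2)} \dfn \bigoplus_{i = 1}^r U'_i.
\end{align*}
We let $\vv{X}_i$ and $\vv{Y}_i$ act by
\begin{align*}
  \vv{X}_i: \quad U \xrightarrow{\ 1\ } U_i^{\vv{X}}, \quad U_i^{\vv{Y}} \xrightarrow{A_i + B_i} U'_i; \qquad\qquad \vv{Y}_i: \quad U \xrightarrow{\ 1\ } U_i^{\vv{Y}}, \quad U_i^{\vv{X}} \xrightarrow{\ A_i\ } U'_i,
\end{align*}
and by zero on the other summands. The pair $(\vv{S}_i, \vv{S}'_i)$ acts by the scalars $(2, -2)$ on $U_i^{\vv{X}}$, by $(2, 4)$ on $U_i^{\vv{Y}}$, by $(3, 1)$ on $U'_i$, and by $(1, 1)$ on every other summand.

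Any product of three of the operators $\vv{X}_i, \vv{Y}_i$ vanishes, as does any product of two with different subscripts. The scalars agree with the relations $[\vv{S}, \vv{X}] = \vv{X}$, $[\vv{S}, \vv{Y}] = \vv{Y}$, $[\vv{S}', \vv{X}] = -3\vv{X}$ and $[\vv{S}', \vv{Y}] = 3\vv{Y}$. Hence we have defined a representation $\pi: \gr{b}^r \to \gr{gl}(W)$. For $w \in U$ it satisfies $\vv{X}_i^2w = \vv{Y}_i^2w = 0$ and
\begin{align}
  (\vv{Y}_i\vv{X}_i + \kappa_i\vv{Z}_i)w = (A_i + \kappa_iB_i)w \in U'_i. \label{eq:module}
\end{align}
We identify $W$ with $\C^N$, listing first the coordinates of $W_{(2)}$, then those of $W_{(1)}$ and of $W_{(0)}$. The matrices in $\pi(\gr{n}^r)$ are then strictly upper triangular.

\subsection{The structure}

Let $D \dfn q - r$ and consider the vector
\begin{align*}
  \beta \dfn (\underbrace{0, \ldots, 0}_{q + 1}, \underbrace{-1, \ldots, -1}_{D}, D, \underbrace{0, \ldots, 0}_{q + 1}).
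\end{align*}
Let $M$ be $N$ plus the number of its entries, and put
\begin{align*}
  G \dfn \SU(M) \times \SU(3)^r.
\end{align*}
In $\gr{sl}_M$ we take the parabolic subalgebra $\gr{l}_0 \oplus \gr{m}_0$ with one block of size $N$ followed by blocks of size $1$. We regard $\gr{gl}(W)$ as the upper left corner of $\gr{gl}_M$, and write $\jmath(a) \dfn a - (\tr a)E_{MM}$. Thus $\jmath$ embeds $\gr{gl}(W)$ in $\gr{l}_0$. For $\xi \in \gr{b}^r$ let
\begin{align*}
  \tilde{\xi} \dfn (\jmath(\pi(\xi)), \xi) \in \C\gr{g}.
\end{align*}
We define the subalgebra
\begin{align*}
  \gr{u} \dfn \{ \tilde{\xi} \st \xi \in \gr{n}^r \} \oplus \gr{m}_0 \cong \gr{n}^r \ltimes \gr{m}_0,
\end{align*}
and let $\vv{T}_1, \ldots, \vv{T}_k$ be the list of the elements
\begin{align}
  \tilde{\vv{S}}_i \quad (1 \leq i \leq r), \qquad \vv{Q}_l \dfn \jmath(E_{N + l, N + l} - \beta_l\,\mathrm{Id}_W) \quad (1 \leq l < M - N). \label{eq:list}
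\end{align}
They are linearly independent and diagonal, with integer entries, and the $\vv{Q}_l$ are central in $\gr{l}_0$. The $E_{ab} \in \gr{m}_0$ and the $\tilde{\vv{X}}_i, \tilde{\vv{Y}}_i, \tilde{\vv{Z}}_i$ form a basis of $\gr{u}$ consisting of common eigenvectors. With $\vv{T}$ as in~\eqref{eq:T}, for an odd prime $\ell > k + 1$, we finally set
\begin{align*}
  \gr{v} \dfn \C\vv{T} \oplus \gr{u},
\end{align*}
and let $\VV$ be the corresponding structure on $G$.

This is a CR structure. Indeed, $\gr{v}$ is upper triangular and $\bar{\gr{v}}$ is lower triangular, so their intersection lies in $\C\vv{T} \cap \C\bar{\vv{T}}$. The latter is zero because $\bar{\vv{T}} = -\sum \zeta^{-j}\vv{T}_j$ is not proportional to $\vv{T}$. Notice that $G$ depends only on $r, n, q$. The entries of our basis of $\gr{v}$ are affine functions of the $p_\alpha$ with coefficients in $\Z[\zeta]$.

\section{Cohomology} \label{sec:cohomology}

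The vector $\beta$ was chosen so that only two representations of $\SU(M)$ can be seen in degrees up to $q$.

\begin{Lem} \label{lem:selection} Let $V_0$ be an irreducible representation of $\SU(M)$ and let $j \leq q$. The common kernel of the $\vv{Q}_l$ in $\HH^j(\gr{m}_0; V_0)$ is zero, except in the following two cases:
  \begin{enumerate}
  \item $V_0 = \C$ and $j = 0$, when it is the trivial module;
  \item $V_0 = \C^M$ and $j = D$, when it is isometric to $W$ as a $\gr{gl}(W)$-module.
  \end{enumerate}
  \begin{proof} Let $\nu$ be the highest weight of an irreducible $\gr{l}_0$-submodule of that kernel, normalized by $\nu_M = 0$. Then $\nu_1 \geq \cdots \geq \nu_N$, and
    \begin{align*}
      \nu = (\nu_1, \ldots, \nu_N, t\beta), \qquad t \dfn \nu_1 + \cdots + \nu_N.
    \end{align*}
    By Theorem~\ref{thm:kostant}, $b \dfn \nu + \rho$ has distinct entries and $j \leq q$ inversions.

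    The $q + 1$ entries that follow $b_N$ are $-N - 1, \ldots, -N - q - 1$. If $\nu_N < 0$ then $b_N \leq -N - 1$. Being different from those entries, $b_N$ would be smaller than all of them, which gives too many inversions. Hence $\nu_N \geq 0$ and $t \geq 0$.

    Let $a$ be the position in $\nu$ of the last entry $-1$ of $\beta$. The last $q + 1$ entries of $b$ are $-a - 2, \ldots, -a - q - 2$, whereas $b_a = -a - t$. If $t \geq 2$ the same argument gives too many inversions.

    If $t = 0$ then $\nu = 0$, which is the first case. If $t = 1$ then $\nu = (1, 0, \ldots, 0, \beta)$. Here $b$ is obtained from $(1, 0, \ldots, 0) + \rho$ by moving one entry $D$ places to the right, which is the second case. Both weights do occur, again by Theorem~\ref{thm:kostant}.
  \end{proof}
\end{Lem}

For $\kappa \in \Z_*^r$ define
\begin{align*}
  V(\kappa) \dfn \C^M \otimes V_{\kappa_1} \otimes \cdots \otimes V_{\kappa_r} \in \widehat{G}.
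\end{align*}
The number $R_{V(\kappa)}$ is comparable to $2 + |\kappa|$, and at most $2^r$ values of $\kappa$ give the same representation. Let $\KK(\kappa)$ be the complex
\begin{align*}
  \Theta(\kappa): U \longrightarrow (U')^r,
\end{align*}
placed in degrees $q$ and $q + 1$.

\begin{Prop} \label{prop:reduction} There is an equivalence
  \begin{align*}
    C(\gr{u}; V)_0 \sim X(V) \dfn X^-(V) \oplus X^+(V) \oplus \bigoplus_{V(\kappa) = V} \KK(\kappa),
  \end{align*}
  where $X^-(V)$ has zero differential and vanishes in degrees greater than $r$, while $X^+(V)$ vanishes in degrees up to $q$. The equivalence commutes with the action of $\tilde{\vv{S}}'_1$, which on $\KK(\kappa)$ is multiplication by $2\kappa_1$.
  \begin{proof} Write $V = V_0 \otimes V'$, where $V_0$ and $V'$ are representations of $\SU(M)$ and $\SU(3)^r$. We apply~\eqref{eq:splitting} with $\gr{a} = \gr{n}^r$ and $\gr{m} = \gr{m}_0$, and pass to the common kernel of the elements~\eqref{eq:list}. The summands with $j > q$ form $X^+(V)$. The $\vv{Q}_l$ act only on the factor $\HH^j(\gr{m}_0; V_0)$, so Lemma~\ref{lem:selection} leaves two further possibilities.

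    If $V_0 = \C$ we get the common kernel of $\vv{S}_1, \ldots, \vv{S}_r$ in $C(\gr{n}^r; V')$. The latter complex is a tensor product of $r$ complexes to which Theorem~\ref{thm:kostant} applies, so it is equivalent to the tensor product of their harmonic spaces. By Lemma~\ref{lem:su3}, the common kernel in that product lives in degrees at most $r$. This is $X^-(V)$.

    If $V_0 = \C^M$ we get $C[-D]$, where $C$ is the common kernel of $\vv{S}_1, \ldots, \vv{S}_r$ in $C(\gr{n}^r; V' \otimes W)$. We apply Lemma~\ref{lem:perturbation} to $C$, with the decomposition induced by that of $W$. Here $\dd_0$ is the differential for the trivial action of $\gr{n}^r$ on $W$, and its operator $\eta$ is bounded by Theorem~\ref{thm:kostant}.

    Let us find the harmonic space $\HH$ of $\dd_0$. On $U$ all the $\vv{S}_i$ act by $1$. On $U_i^{\vv{X}} \oplus U_i^{\vv{Y}}$ the element $\vv{S}_i$ acts by $2$, so these summands do not contribute, by Lemma~\ref{lem:su3}. On $U'_i$ it acts by $3$, while the other $\vv{S}_j$ act by $1$. The same lemma therefore gives
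    \begin{align*}
      \HH = \bigoplus_{V(\kappa) = V} \Big( \Phi_\kappa \otimes U \ \oplus\ \bigoplus_{i = 1}^r \Psi_{\kappa, i} \otimes U'_i \Big).
    \end{align*}
    Here $\Phi_\kappa \dfn \phi_{\kappa_1} \otimes \cdots \otimes \phi_{\kappa_r}$ has degree $r$, and $\Psi_{\kappa, i}$, of degree $r + 1$, is obtained from it by replacing the $i$-th factor by $\psi_{\kappa_i}$.

    Let $\iota$ be the inclusion on $\Psi_{\kappa, i} \otimes U'_i$; the differential $\dd$ vanishes on this space. For $w \in U$ let
    \begin{align*}
      \iota(\Phi_\kappa \otimes w) \dfn \Phi_\kappa \otimes w + \sum_{i = 1}^r \phi_{\kappa_1} \otimes \cdots \otimes \phi'_{\kappa_i}(w) \otimes \cdots \otimes \phi_{\kappa_r},
    \end{align*}
    where $\phi'_{\kappa_i}(w)$ is formed with the $i$-th copy of $\gr{b}$. The map $\iota$ preserves weights, so it takes values in $C$. It is tame, and differs from the inclusion by a raising map.

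    The differential $\dd$ is the sum of the differentials of the $r$ copies of $\gr{n}$. The $j$-th of these annihilates the $i$-th term of the last sum when $j \neq i$, because $\phi_{\kappa_j}$ is closed and $\gr{n}_j$ annihilates $U_i^{\vv{X}} \oplus U_i^{\vv{Y}}$. Hence~\eqref{eq:pencil} and~\eqref{eq:module} give
    \begin{align*}
      \dd\,\iota(\Phi_\kappa \otimes w) = \sum_{i = 1}^r \frac{(-1)^i}{m(\kappa_i) + 1}\, \Psi_{\kappa, i} \otimes (A_i + \kappa_iB_i)w.
    \end{align*}
    Thus Lemma~\ref{lem:perturbation} applies. The scalar factors in this formula are removed by a tame rescaling of the $U'_i$ with tame inverse. Since $r + D = q$, we conclude that $C[-D]$ is equivalent to the sum of the $\KK(\kappa)$.

    All the maps that we used commute with $\tilde{\vv{S}}'_1$. This element acts by $2\kappa_1 - 1$ on $\Phi_\kappa$ and $\Psi_{\kappa, i}$, and by $1$ on $U$ and $U'_i$, which proves the last claim.
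  \end{proof}
\end{Prop}

\begin{Thm} \label{thm:cohomology} The left-invariant CR structure $\VV$ on $G$ has the following properties.
  \begin{enumerate}
  \item In every degree less than $q$ the operator $\dd'$ has a closed range, in the smooth and in all Gevrey settings.
  \item No non-zero class of bidegree $(0,q)$ is left-invariant, and
    \begin{align}
      \dim H^{0,q}_\VV(G; \cinfty(G)) = M \sum_{\kappa \in \ZZ} \prod_{i = 1}^r \frac{\kappa_i(\kappa_i - 1)}{2}. \label{eq:dimension}
    \end{align}
  \item In degree $q$ the operator $\dd'$ has a closed range in the smooth setting if and only if there is a $K$ such that
    \begin{align*}
      |P(\kappa)| \geq (2 + |\kappa|)^{-K}, \qquad \forall \kappa \in \Z_*^r \setminus \ZZ.
    \end{align*}
    It has a closed range in $\gev^s$ if and only if $1/|P(\kappa)| = O(\exp(\epsilon|\kappa|^{1/s}))$ on that set for every $\epsilon > 0$.
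  \end{enumerate}
  \begin{proof} By Lemma~\ref{lem:torus} and Proposition~\ref{prop:reduction} we have $C(\gr{v}; V) \sim X(V) \oplus X(V)[-1]$. The differential of $X(V)$ vanishes in degrees less than $q$. In degree $q$ it is the sum of the maps $\Theta(\kappa)$ with $V(\kappa) = V$. The first and third claims now follow from Lemmas~\ref{lem:equivalence} and~\ref{lem:linearization} and Proposition~\ref{prop:criterion}.

    Since $q - 1 > r$, the complex $X(V)$ is zero in degree $q - 1$. Hence
    \begin{align*}
      H^q(\gr{v}; V) \cong \bigoplus_{V(\kappa) = V} \ker \Theta(\kappa).
    \end{align*}
    This space vanishes for the trivial representation, which is not of the form $V(\kappa)$. Formula~\eqref{eq:dimension} follows from Lemma~\ref{lem:linearization} and the third part of Proposition~\ref{prop:criterion}.
  \end{proof}
\end{Thm}

The sum in~\eqref{eq:dimension} may be extended to all the zeros of $P$ in $\Z^r$, as was done in the Introduction, since the additional terms vanish.

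\section{Solvability} \label{sec:solvability}

In this section $P$ has integer coefficients. By Theorem~\ref{thm:cohomology} the range of $\dd'$ in degree $q$ is then closed. We shall add one more factor to $G$, which turns the zeros of $P$ into exponentially small singular values.

In a new copy of $\gr{sl}_3$ let $\gr{m}_*$ be spanned by $E_{13}$ and $E_{23}$. It is the nilradical of the parabolic subalgebra with blocks of sizes $2$ and $1$, whose block diagonal part contains the commuting elements
\begin{align*}
  \vv{J} \dfn \diag(1, 1, -2), \qquad \vv{L} \dfn \vv{J} + 3E_{12}.
\end{align*}
Let $V_*$ be the irreducible representation of $\SU(3)$ with highest weight $(a + b, b, 0)$, where $a, b \geq 0$. Then $\HH^0(\gr{m}_*; V_*)$ is an irreducible module of dimension $a + 1$ over the upper left copy of $\gr{sl}_2$, and $\vv{J}$ acts on it by $c \dfn a + 2b$.

\begin{Lem} \label{lem:nonnormal} If $c > 0$ then $\vv{L}$ is invertible on $\HH^0(\gr{m}_*; V_*)$, and $\|\vv{L}^{-1}\| \leq 3^{c + 1}$. If moreover $b = 0$ then $\|\vv{L}^{-1}\| \geq (3/e)^c/c$.
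  \begin{proof} In an orthonormal basis of weight vectors, $E_{12}$ is a shift with coefficients $\sqrt{j(a + 1 - j)}$, $1 \leq j \leq a$. Hence $\|E_{12}\| \leq a \leq c$, and
    \begin{align*}
      \vv{L}^{-1} = \sum_{j = 0}^a \frac{(-3E_{12})^j}{c^{j + 1}}
    \end{align*}
    gives the upper bound. If $a = c$, the entry of this matrix that joins the two extreme weights has modulus $3^c\,c!/c^{c + 1} \geq (3/e)^c/c$.
  \end{proof}
\end{Lem}

Define
\begin{align*}
  G^\sharp \dfn G \times \SU(3), \qquad \gr{u}^\sharp \dfn \gr{u} \oplus (\C\vv{L} \ltimes \gr{m}_*).
\end{align*}
We append the element $\vv{T}_{k + 1} \dfn \tilde{\vv{S}}'_1 - \vv{J}$ to the list~\eqref{eq:list}, and let $\vv{T}^\sharp$ be the combination~\eqref{eq:T} of the longer list. The hypotheses of Lemma~\ref{lem:torus} still hold, the new eigenvectors being $\vv{L}, E_{13}, E_{23}$. Let $\VV^\sharp$ be the structure on $G^\sharp$ given by
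\begin{align*}
  \gr{v}^\sharp \dfn \C\vv{T}^\sharp \oplus \gr{u}^\sharp.
\end{align*}
This algebra is upper triangular, and its only diagonal elements are the multiples of $\vv{T}^\sharp$. As before, it follows that $\VV^\sharp$ is a CR structure. Its coefficients lie in $\Z[\zeta]$.

\begin{Thm} \label{thm:range} Let $\ZZ^+ \dfn \{ \kappa \in \ZZ \st \kappa_1 > 0 \}$. For the structure $\VV^\sharp$, the operator $\dd'$ has a closed range in degree $q$
  \begin{enumerate}
  \item in the smooth setting if and only if $\kappa_1 = O(\log(2 + |\kappa|))$ on $\ZZ^+$;
  \item in $\gev^s$, $s \geq 1$, if and only if $\kappa_1 = o(|\kappa|^{1/s})$ as $|\kappa| \to \infty$ in $\ZZ^+$.
  \end{enumerate}
  Both conditions are understood to hold when $\ZZ^+$ is finite.
  \begin{proof} Let $V \otimes V_*$ be an irreducible representation of $G^\sharp$, and write $R \dfn R_{V \otimes V_*}$. By~\eqref{eq:splitting},
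    \begin{align*}
      C(\C\vv{L} \ltimes \gr{m}_*; V_*) \sim Y(V_*) \dfn \bigoplus_{j = 0}^2 C(\C\vv{L}; \HH^j(\gr{m}_*; V_*))[-j].
    \end{align*}
    This complex lives in degrees $0$ to $3$, and the equivalence commutes with $\vv{J}$. The complex of $\gr{u}^\sharp$ is the tensor product of those of its two summands. Thus Lemma~\ref{lem:torus} and Proposition~\ref{prop:reduction} give
    \begin{align*}
      C(\gr{v}^\sharp; V \otimes V_*) \sim X^\sharp \oplus X^\sharp[-1], \qquad X^\sharp \dfn \ker(\tilde{\vv{S}}'_1 - \vv{J}) \subset X(V) \otimes Y(V_*).
    \end{align*}

    We compute the differential of the right-hand side in degree $q$. The part coming from $X^-(V)$ vanishes in degrees greater than $r + 4$, and $r + 4 \leq q$, so it does not contribute. The part coming from $X^+(V)$ is zero in degree $q$, and so is the shifted copy of each $\KK(\kappa) \otimes Y(V_*)$. What remains is the orthogonal sum, over those $\kappa$ with
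    \begin{align}
      V(\kappa) = V, \qquad 2\kappa_1 = c, \label{eq:matching}
    \end{align}
    of the maps $F_\kappa$ defined on $U \otimes \HH^0(\gr{m}_*; V_*)$ by
    \begin{align*}
      F_\kappa(w \otimes f) \dfn \big( \Theta(\kappa)w \otimes f,\ \pm w \otimes \vv{L}f \big).
    \end{align*}
    Since $c \geq 0$ and $\kappa_1 \neq 0$, condition~\eqref{eq:matching} forces $\kappa_1 > 0$. In particular $\vv{L}$ is invertible. The condition also makes $R$ comparable to $2 + |\kappa|$. We have
    \begin{align*}
      F_\kappa^*F_\kappa = \Theta(\kappa)^*\Theta(\kappa) \otimes 1 + 1 \otimes \vv{L}^*\vv{L}.
    \end{align*}
    If $P(\kappa) \neq 0$ then $|P(\kappa)| \geq 1$, and Lemma~\ref{lem:linearization} yields $\gamma(F_\kappa) \leq \gamma(\Theta(\kappa)) \leq R^K$. If $P(\kappa) = 0$ then $\Theta(\kappa)$ has a kernel, so $\gamma(F_\kappa) = \|\vv{L}^{-1}\|$.

    Put $\gamma \dfn \gamma_q(C(\gr{v}^\sharp; V \otimes V_*))$. By Lemmas~\ref{lem:equivalence} and~\ref{lem:nonnormal}, we have $\gamma \leq R^K$ unless~\eqref{eq:matching} holds for some $\kappa \in \ZZ^+$, in which case
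    \begin{align*}
      \gamma \leq R^K\, 3^{2\kappa_1}.
    \end{align*}
    Conversely, for each $\kappa \in \ZZ^+$ we may take $V = V(\kappa)$ and $V_* = S^{2\kappa_1}\C^3$, and then
    \begin{align*}
      1 + \gamma \geq R^{-K}\, (3/e)^{2\kappa_1}.
    \end{align*}
    Since $3 > e$, both claims follow from Proposition~\ref{prop:criterion}.
  \end{proof}
\end{Thm}

\begin{Rem} \label{rem:simple} The conclusion of Theorem~\ref{thm:range} can be transferred to a simple group. Embed $G^\sharp$ in $G' \dfn \SU(M + 3r + 3)$ by diagonal blocks, so that $\gr{v}^\sharp$ defines a CR structure on $G'$. For $V' \in \widehat{G'}$, the number $\gamma_q(C(\gr{v}^\sharp; V'))$ is the largest of the corresponding numbers for the irreducible constituents $V$ of $V'$ under $G^\sharp$, and these satisfy $R_V = O(R_{V'})$. Conversely, given $V$, concatenate the highest weights of its factors, each normalized to end in $0$. The representation $V'$ of $G'$ having this extremal weight contains $V$, and $R_{V'} = O(R_V)$. Hence the criteria of Proposition~\ref{prop:criterion} are equivalent on the two groups.
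\end{Rem}

\section{Applications} \label{sec:app}

\subsection{Immediate consequences}

By Theorem~\ref{thm:cohomology}, the space $H^{0,q}_\VV(G; \cinfty(G))$ is finite dimensional if and only if $\ZZ$ is finite. All of its classes are left-invariant if and only if $\ZZ$ is empty. Since the range in degree $q - 1$ is closed, formula~\eqref{eq:dimension} remains true with Gevrey, distribution or ultradistribution coefficients~\cite[Theorems~6.9 and~7.2]{araujo19}.

\begin{Exa} Take $P = \kappa_1^n + \kappa_2^n - \kappa_3^n$ and $q = 7$. Doubling a zero of $P$ with non-zero integer entries produces an element of $\ZZ$. Thus the assertion that every class in $H^{0,7}_\VV(G; \cinfty(G))$ is left-invariant is equivalent to Fermat's Last Theorem for the exponent $n$.
\end{Exa}

\subsection{Left-invariant cohomology and undecidability}

By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{davis73}, for every recursively enumerable set $\mathcal{A} \subset \Z_+$ there is a polynomial $Q$ with integer coefficients such that, for $t \in \Z_+$,
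\begin{align}
  t \in \mathcal{A} \iff Q(t, x) = 0 \ \text{for some integer vector $x$}. \label{eq:dprm}
\end{align}
Sun~\cite{sun21} proved that one can take $x \in \Z^{11}$. We use this refinement only to obtain the explicit number $16$.

\begin{Thm} \label{thm:undecidable} Let $q \geq 16$ and let $\mathcal{A} \subset \Z_+$ be recursively enumerable. There are products of special unitary groups $G$ and $G^\sharp$, a root of unity $\zeta$, and families of left-invariant CR structures $\VV_t$ on $G$ and $\VV_t^\sharp$ on $G^\sharp$, spanned by matrices with entries in $\Z[\zeta][t]$, such that for each $t \in \Z_+$ the following are equivalent.
  \begin{enumerate}
  \item $t \notin \mathcal{A}$.
  \item $H^{0,q}_{\VV_t}(G; \cinfty(G)) = 0$.
  \item Every class in $H^{0,q}_{\VV_t}(G; \cinfty(G))$ is left-invariant.
  \item $H^{0,q}_{\VV_t}(G; \cinfty(G))$ is finite dimensional.
  \item The operator $\dd'$ of $\VV_t^\sharp$ has a closed range in degree $q$ in the smooth setting.
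  \item It has a closed range in degree $q$ in $\gev^s$ for some $s \geq 1$, or equivalently for every $s \geq 1$.
  \end{enumerate}
  In particular, none of the last five properties can be decided by an algorithm.
  \begin{proof} Let $Q$ be as in~\eqref{eq:dprm}, take $r = 12$, and write $\kappa = (\kappa_1, \kappa')$ with $\kappa' \in \Z^{11}$. We apply our constructions, with a bound $n$ for the degree that is independent of $t$, to
    \begin{align*}
      P_t(\kappa) \dfn \prod_{\sigma \in \{0, 2\}^{11}} Q(t, \kappa' - \sigma).
    \end{align*}
    If $t \notin \mathcal{A}$ then $\ZZ$ is empty, and all the properties hold by Theorems~\ref{thm:cohomology} and~\ref{thm:range}.

    Suppose that $t \in \mathcal{A}$. For every integer $x$, one of $x$ and $x + 2$ lies in $\Z_*$. Hence there is a $\kappa' \in \Z_*^{11}$ such that $(\kappa_1, \kappa') \in \ZZ^+$ for all $\kappa_1 \geq 2$. Along this ray $\kappa_1/|\kappa| \to 1$. By the same theorems the cohomology is infinite dimensional, none of its non-zero classes is left-invariant, and the range is closed in none of the settings.

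    The last assertion follows by choosing $\mathcal{A}$ to be non-recursive.
  \end{proof}
\end{Thm}

By Remark~\ref{rem:simple}, closedness of the range is already undecidable on a single special unitary group.

\begin{Rem} Theorem~\ref{thm:undecidable} has the usual companions. The Riemann Hypothesis is equivalent to the unsolvability of a Diophantine equation~\cite{dmr76}, hence to the global solvability, in a suitable degree, of a left-invariant CR structure that can be written down. Also, the set of $t$ for which ZFC proves that the range is closed is recursively enumerable. If ZFC is consistent, this set is disjoint from $\mathcal{A}$. So for non-recursive $\mathcal{A}$ some $\VV_t^\sharp$ is globally solvable in degree $q$, but not provably so in ZFC.
\end{Rem}

\subsection{Gevrey solvability}

If $\dd'$ has a closed range in the smooth setting, then it has one in every Gevrey setting~\cite[Section~8.1]{araujo19}. On a torus the converse can only fail because of Liouville-type coefficients. On semisimple groups it fails for algebraic ones, and it can do so at any rational order.

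\begin{Cor} \label{cor:gevrey} There are left-invariant CR structures with algebraic coefficients on special unitary groups with each of the following properties.
  \begin{enumerate}
  \item For a prescribed rational number $s_0 \geq 1$, the operator $\dd'$ has a closed range in degree $6$ in $\gev^s$ if and only if $s < s_0$.
  \item The operator $\dd'$ has a closed range in degree $8$ in $\gev^s$ for every $s \geq 1$, but not in the smooth setting.
  \end{enumerate}
  \begin{proof} By Remark~\ref{rem:simple} it suffices to apply Theorem~\ref{thm:range} to suitable polynomials.

    For the first item write $s_0 = a/b$ with positive integers $a \geq b$, and take $P \dfn \kappa_1^a - \kappa_2^b$. The set $\ZZ^+$ is infinite, and on it $|\kappa|$ is comparable to $\kappa_1^{s_0}$. Thus $\kappa_1 = o(|\kappa|^{1/s})$ exactly when $s < s_0$.

    For the second we use Pell's equation, as is customary in connection with Hilbert's tenth problem. For an integer $a \geq 2$, the positive solutions of $x^2 - (a^2 - 1)y^2 = 1$ are the pairs $(x_j, y_j)$, $j \geq 1$, given by
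    \begin{align*}
      x_j + y_j\sqrt{a^2 - 1} = \big( a + \sqrt{a^2 - 1} \big)^j.
    \end{align*}
    They satisfy $a^j \leq x_j \leq (2a)^j$ and $y_j \equiv j \pmod{a - 1}$; see~\cite[Section~2]{davis73}. Take $r = 4$ and
    \begin{align*}
      P \dfn (\kappa_1 - \kappa_2^4)^2 + \big( \kappa_3^2 - (\kappa_2^4 - 1)(\kappa_2^2 - 1)^2\kappa_4^2 - 1 \big)^2.
    \end{align*}
    Let $\kappa \in \ZZ^+$ and $a \dfn \kappa_2^2$. Then $\kappa_1 = a^2 \neq 1$, so $a \geq 4$. Since $\kappa_4 \neq 0$, we have $(|\kappa_3|, (a - 1)|\kappa_4|) = (x_j, y_j)$ for some positive multiple $j$ of $a - 1$. Hence $|\kappa| \geq a^{a - 1}$, and $\kappa_1 = o(|\kappa|^{1/s})$ for every $s$.

    On the other hand, for each $\kappa_2 \geq 2$ we obtain a point of $\ZZ^+$ by taking $j = a - 1$, $\kappa_3 = x_j$ and $\kappa_4 = -y_j/(a - 1)$. At these points $\log|\kappa| = O(a \log a)$ while $\kappa_1 = a^2$, so the condition for smooth solvability fails.
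  \end{proof}
\end{Cor}

\begin{thebibliography}{99}

\bibitem{araujo19} G.~Ara\'ujo, \emph{Global regularity and solvability of left-invariant differential systems on compact Lie groups}, arXiv:1902.03060 (2019).

\bibitem{afjr26} G.~Ara\'ujo, I.~A.~Ferra, M.~R.~Jahnke and L.~F.~Ragognette, \emph{Real involutive systems on compact Lie groups}, arXiv:2602.22210 (2026).

\bibitem{bgg75} I.~N.~Bernstein, I.~M.~Gelfand and S.~I.~Gelfand, \emph{Differential operators on the base affine space and a study of $\gr{g}$-modules}, in: Lie groups and their representations, Halsted, New York, 1975, 21--64.

\bibitem{burns79} D.~Burns, \emph{Global behavior of some tangential Cauchy-Riemann equations}, in: Partial differential equations and geometry, Dekker, New York, 1979, 51--56.

\bibitem{cc11} P.~A.~S.~Caetano and P.~D.~Cordaro, \emph{Gevrey solvability and Gevrey regularity in differential complexes associated to locally integrable structures}, Trans. Amer. Math. Soc. \textbf{363} (2011), 185--201.

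\bibitem{ce48} C.~Chevalley and S.~Eilenberg, \emph{Cohomology theory of Lie groups and Lie algebras}, Trans. Amer. Math. Soc. \textbf{63} (1948), 85--124.

\bibitem{crainic04} M.~Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266 (2004).

\bibitem{davis73} M.~Davis, \emph{Hilbert's tenth problem is unsolvable}, Amer. Math. Monthly \textbf{80} (1973), 233--269.

\bibitem{dmr76} M.~Davis, Yu.~Matiyasevich and J.~Robinson, \emph{Hilbert's tenth problem. Diophantine equations: positive aspects of a negative solution}, Proc. Sympos. Pure Math. \textbf{28} (1976), 323--378.

\bibitem{dl84} J.~Denef and L.~Lipshitz, \emph{Power series solutions of algebraic differential equations}, Math. Ann. \textbf{267} (1984), 213--238.

\bibitem{dj26} G.~Drei and M.~R.~Jahnke, \emph{A decomposition theorem for elliptic structures of minimal rank on compact Lie groups and applications}, arXiv:2609.32335 (2026).

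\bibitem{greenfield72} S.~J.~Greenfield, \emph{Hypoelliptic vector fields and continued fractions}, Proc. Amer. Math. Soc. \textbf{31} (1972), 115--118.

\bibitem{gw72} S.~J.~Greenfield and N.~R.~Wallach, \emph{Global hypoellipticity and Liouville numbers}, Proc. Amer. Math. Soc. \textbf{31} (1972), 112--114.

\bibitem{jj23} H.~Jacobowitz and M.~R.~Jahnke, \emph{Levi-flat CR structures on compact Lie groups}, Ann. Global Anal. Geom. \textbf{64} (2023).

\bibitem{jjnw26} H.~Jacobowitz, M.~R.~Jahnke, V.~Novelli and K.~Wehler, \emph{Cohomology of CR structures on compact Lie groups}, arXiv:2606.12377 (2026).

\bibitem{jahnke19} M.~R.~Jahnke, \emph{The cohomology of left-invariant elliptic involutive structures on compact Lie groups}, arXiv:1911.13200 (2019).

\bibitem{kostant61} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel-Weil theorem}, Ann. of Math. (2) \textbf{74} (1961), 329--387.

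\bibitem{mn14} F.~Malaspina and F.~Nicola, \emph{Gevrey local solvability in locally integrable structures}, Ann. Mat. Pura Appl. (4) \textbf{193} (2014), 1491--1502.

\bibitem{pittie88} H.~V.~Pittie, \emph{The Dolbeault-cohomology ring of a compact, even-dimensional Lie group}, Proc. Indian Acad. Sci. Math. Sci. \textbf{98} (1988), 117--152.

\bibitem{sun21} Z.-W.~Sun, \emph{Further results on Hilbert's tenth problem}, Sci. China Math. \textbf{64} (2021), 281--306.

\end{thebibliography}

\end{document}
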